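\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
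\numberwithin{equation}{section}

\begin{document}

\title[Distinct values of divisor sums and of CM coefficients]
{On the number of distinct values of divisor sums and of the coefficients of CM forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11N64, Secondary 11D45, 11F30}
\keywords{multiplicative functions, value sets, modular forms, determinant method}

\begin{abstract}
Let $k\ge 2$. We prove that the number of integers up to $Z$ in the range of the
divisor sum $\sigma_k$, or of the Jordan totient $J_k$, is asymptotic to a positive
multiple of $Z^{1/k}$. We also prove that the number of distinct values among the first
$x$ coefficients of a Hecke eigenform is asymptotic to a positive multiple of $x$ for
Eisenstein series of weight at least $3$, and of $x/\sqrt{\log x}$ for newforms with
complex multiplication of weight at least $4$.
\end{abstract}

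\maketitle

\section{Introduction}

Let $f$ be a multiplicative function. Write $D_f(x)$ for the number of distinct non-zero
values $f(n)$ with $n\le x$. If the values of $f$ are positive integers, write $V_f(Z)$
for the number of integers up to $Z$ in the range of $f$. For Euler's function $\varphi$
the study of $V_f(Z)$ began with Pillai \cite{Pi}, and in 1935 Erd\H{o}s \cite{E1} showed that
\begin{equation}\label{erdos}
V_\varphi(Z)=\frac{Z}{(\log Z)^{1+o(1)}}.
\end{equation}
After work of several authors, among them Maier and Pomerance \cite{MP}, Ford \cite{Fo}
found the order of magnitude of $V_\varphi(Z)$ and of $V_\sigma(Z)$, where $\sigma$ is the
sum of divisors. An asymptotic formula for $V_\varphi(Z)$ was recently announced in \cite{OA}.

These results concern functions for which $f(p)$ is linear in the prime $p$. The simplest
functions of higher degree are
\[
\sigma_k(n)=\sum_{m\mid n}m^k
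\qquad\text{and}\qquad
J_k(n)=n^k\prod_{p\mid n}\left(1-p^{-k}\right)
\]
with $k\ge 2$. For both of them it is clear that
\[
\frac{Z^{1/k}}{\log Z}\ll V_f(Z)\ll Z^{1/k},
\]
the lower bound coming from the primes. As far as we know, even the order of magnitude of
$V_f(Z)$ has not been determined. Repeated values cannot be ignored: since
$\sigma_2(6)=\sigma_2(7)$ and $J_2(15)=J_2(16)$, each of $\sigma_2$ and $J_2$ repeats an
earlier value at a positive proportion of all integers.

The numbers $\sigma_k(n)$ are coefficients of Eisenstein series, and the same counting
problem has been studied for cusp forms. For Ramanujan's function, Shparlinski \cite{Sh}
proved that $D_\tau(x)\ge x^{1/3+o(1)}$, and Garaev, Garcia and Konyagin \cite{GGK} improved this to
\begin{equation}\label{ggk}
D_\tau(x)\gg x^{1/2}e^{-4\log x/\log\log x}.
\end{equation}
For a newform of weight at least $2$ with complex multiplication (CM), the number of
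$n\le x$ at which the coefficient is non-zero is asymptotic to a constant times
$x/\sqrt{\log x}$; see Serre \cite{Se1}. We know of no cusp form of weight at least $2$ for
which an asymptotic formula for the number of \emph{distinct} coefficients has been given.

We treat three types of multiplicative function. Throughout, $p$ and $q$ denote primes.

\smallskip
\noindent\emph{Type I.} The values of $f$ are positive integers. There is a polynomial
$F\in\Z[x]$ of degree $d$, with at least two distinct complex roots, such that
$f(p)=F(p)$ for all $p$. Moreover, uniformly in $p$ and $j\ge 1$,
\begin{equation}\label{size}
\log\bigl(f(p^j)/p^{jd}\bigr)=O(1/p).
\end{equation}

\noindent\emph{Type II.} There are Dirichlet characters $\chi_1,\chi_2$ and an integer $d\ge 2$ with
\[
f(n)=\sum_{m\mid n}\chi_1(n/m)\chi_2(m)m^d .
\]
This covers the standard Eisenstein eigenforms of weight $d+1\ge 3$.

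\smallskip
\noindent\emph{Type III.} The number $f(n)$ is the $n$-th coefficient of a normalized CM
newform of weight $d+1\ge 4$. The level, the character and the coefficient field are arbitrary.

\smallskip
An integer is \emph{$y$-smooth} if all its prime factors are at most $y$, and
\emph{$y$-rough} if all its prime factors exceed $y$. Our main results are as follows.

\begin{theorem}\label{range}
Let $f$ be of type I. Then, for $Z\ge 2$,
\begin{equation}\label{rangeformula}
V_f(Z)=C_fZ^{1/d}+O_f\left(Z^{1/d}\exp\bigl(-(\log Z)^{1/7}\bigr)\right).
\end{equation}
The constant $C_f$ is positive and is given by
\begin{equation}\label{constant}
C_f=\lim_{y\to\infty}\ \prod_{p\le y}\left(1-\frac1p\right)\sum_h h^{-1/d},
\end{equation}
where $h$ runs over the distinct values of $f$ at $y$-smooth integers.
\end{theorem}

\begin{theorem}\label{coefficients}
If $f$ is of type I, II or III, there is a positive number $C'_f$ such that, as $x\to\infty$,
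\[
D_f(x)\sim
\begin{cases}
C'_f\,x & \text{for types I and II,}\\[2pt]
C'_f\,x/\sqrt{\log x} & \text{for type III.}
\end{cases}
\]
\end{theorem}

The hypothesis on the roots of $F$ cannot be dropped, as one sees from (\ref{erdos}) on taking
$f=\varphi^2$. Theorem \ref{coefficients} fails in weight $2$, since $D_\sigma(x)=o(x)$, and
since $D_f(x)\le x^{1/2+o(1)}$ for the newform of an elliptic curve over $\Q$. Our method does
not apply to CM forms of weight $3$ or to cusp forms without CM. In particular we do not
improve (\ref{ggk}).

Both theorems come from the fact that the equation $f(m)=f(n)$ usually forces $m$ and $n$ to
agree apart from small factors. Call a pair of positive integers $(a,b)$ \emph{primitive} if
$f(a)=f(b)\ne 0$ and no prime power $p^j$ with $j\ge1$ exactly divides both $a$ and $b$.

\begin{theorem}\label{primitive}
Let $f$ be of type I, II or III and let $X\ge 2$. The number of $a\le X$ for which there is a
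primitive pair $(a,b)$ with $b\le X$ is
\[
O_f\left(X\exp\bigl(-(\log X)^{1/5}\bigr)\right).
\]
\end{theorem}

The proof uses the determinant method, through the theorem of Bombieri and Pila \cite{BP} for
types I and II and a theorem of Heath-Brown \cite{HB} for type III. The closest earlier work
is that of Wang and Xu \cite{WX}. For fixed $r$ they showed that almost all solutions of
\[
F(x_1)\cdots F(x_r)=F(y_1)\cdots F(y_r)\ne 0
\]
in a large cube are diagonal. We take from them the idea of treating small common divisors
by congruences and large common divisors by the Bombieri--Pila theorem. In our problem the
number of factors is unbounded and their sizes differ widely. Also, we count the integers $a$
and not the solutions, because the diagonal solutions are not expected to dominate. Indeed,
if $F(p)$ is $p^\ep$-smooth as often as one expects, the construction in \cite{E1} gives
values of $f$ with $X^{1-\ep+o(1)}$ preimages up to $X$. The reduction of a count of distinct
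values to primitive pairs goes back to the work of Erd\H{o}s \cite{E2} on $\sigma(n)/n$.

We record some special cases.

\begin{corollary}\label{examples}
\textup{(i)} Let $k\ge 2$ and let $f$ be $\sigma_k$ or $J_k$. Then (\ref{rangeformula}) holds
with $d=k$. Further, the number of integers up to $Z$ which $f$ attains exactly once is $\gg Z^{1/k}$.

\textup{(ii)} The number of distinct values among the first $x$ coefficients of the power series
$\prod_{m\ge1}(1-t^m)^8$ is asymptotic to a positive multiple of $x/\sqrt{\log x}$.
\end{corollary}

\section{Preliminary lemmas}

Fix $f$ of type I, II or III. Implied constants, and the positive constants $c,c_0,c_1,\dots$,
may depend on $f$. Let $\cS$ be the set of $n$ with $f(n)\ne 0$, and let $\cP$ be the set of
primes in $\cS$. Put
\[
\kappa=d\quad\text{for types I and II},\qquad \kappa=d/2\quad\text{for type III}.
\]
Let $E$ be a number field of degree $\nu$ with ring of integers $\cO$. For a non-zero ideal
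$\fm$ of $\cO$ put $\nm{\fm}=(N\fm)^{1/\nu}$. Let $\Omega(\fm)$ and $\omega(\fm)$ count its
prime ideal factors with and without multiplicity. We apply this notation to a non-zero
$\alpha\in\cO$ through the ideal $\alpha\cO$; thus $\nm{m}=m$ for a positive integer $m$.
We use $\Omega_\Q$ and $\omega_\Q$ to count rational prime factors.

\begin{lemma}\label{structure}
There is a number field $E$ whose ring of integers $\cO$ contains the values of $f$, a
positive integer $c_0$, and a finite family $\cF$ of binary forms, each a product of $d$
non-zero linear forms over $\cO$, with the following properties.
\begin{enumerate}
\item[(i)] For every large $p\in\cP$ there are $F\in\cF$ and a primitive vector $v_p\in\Z^2$
with $c_0f(p)=F(v_p)$.
\item[(ii)] For types I and II we have $c_0=1$ and $v_p=(p,1)$. For type I the only member of
$\cF$ is the homogenization of the given polynomial. For type II the members have the shape
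$\zeta x^d+\zeta'y^d$ with $\zeta,\zeta'$ roots of unity.
\item[(iii)] For type III each member $F$ has non-zero discriminant and comes with a positive
definite quadratic form $H$. The Hessian of $F$ is a non-zero multiple of $H^{d-2}$, and in
\textup{(i)} we have $H(v_p)=p$.
\item[(iv)] Every conjugate of $f(p)$ is $O(p^\kappa)$, and there is a constant $c$ with
\begin{equation}\label{upper}
\nm{f(p)}\le cp^\kappa\quad(p\in\cP),\qquad \nm{f(n)}\le n^c\quad(n\in\cS).
\end{equation}
\item[(v)] Let $p$ be large and $j\ge 1$. For types I and II, $f(p^j)\ne 0$. For type III,
$f(p^j)=0$ if and only if $j$ is odd and $p$ is inert in the field of complex multiplication.
\end{enumerate}
\end{lemma}

\begin{proof}
For type I the polynomial is monic by (\ref{size}), and we take $E$ to be its splitting field.
For type II we take a suitable cyclotomic field. In this case, for large $p$, the number
$f(p^j)$ is a geometric sum whose ratio has modulus $p^d$, so it is non-zero. The other claims
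for these two types are immediate.

Let $f$ be of type III. By \cite{Ri} there are an imaginary quadratic field $M$ and a Hecke
character $\psi$ of $M$, of conductor $\ff$ say, such that
\[
f(n)=\sum_{N\fa=n,\ (\fa,\ff)=1}\psi(\fa).
\]
Here $\psi((\alpha))=\epsilon(\alpha)\alpha^d$ for $\alpha$ prime to $\ff$, where $\epsilon$ is
a character modulo $\ff$. The values of $\psi$ lie in a number field $E$ containing $M$. Some
power $\fa^h$ has a generator $\alpha\equiv1\pmod{\ff}$, and then $\psi(\fa)^h=\alpha^d$. Hence
$\psi(\fa)$ is an algebraic integer which generates $\fa^d\cO$, and all its conjugates have
modulus $(N\fa)^{d/2}$. This gives (iv). If $p=\fp\bar\fp$ is large and split then
$\psi(\fp)/\psi(\bar\fp)$ is not a unit, so $f(p^j)\ne0$. If $p$ is large and inert then
$f(p^j)$ is $0$ for odd $j$ and $\psi((p))^{j/2}$ for even $j$. This gives (v).

Choose in each ideal class of $M$ an integral ideal $\fc$ prime to $N\ff$, with a $\Z$-basis
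$\xi_1,\xi_2$. Put $z=x\xi_1+y\xi_2$ and $\bar z=x\bar\xi_1+y\bar\xi_2$. For a large split
prime $p=\fp\bar\fp$ there is one such $\fc$ for which $\fp\fc$ is principal. It has a generator
$\pi=z(v_p)$, and $v_p$ is primitive because no rational prime divides $\fp$. Then
\[
f(p)=\frac{\epsilon(\pi)}{\psi(\fc)}\,\pi^d+\frac{\epsilon(\bar\pi)}{\psi(\bar\fc)}\,\bar\pi^d .
\]
So $f(p)$ is the value at $v_p$ of one of finitely many forms $\gamma z^d+\gamma'\bar z^d$ with
$\gamma\gamma'\ne0$. Such a form has $d$ distinct linear factors, and its Hessian is a non-zero
multiple of $(z\bar z)^{d-2}$. We take $H=z\bar z/N\fc$. On enlarging $E$ and clearing
denominators we obtain (i) and (iii).
\end{proof}

For types I and II let $\cV(P)$ be the set of vectors $(n,1)$ with $1\le n\le P$. For type III
let it be the set of primitive $v\in\Z^2$ with $|v|^2\le c_1P$, where $c_1$ is so large that
$|v_p|^2\le c_1p$ always. In each case $v_p\in\cV(P)$ when $p\le P$, and the member of $\cF$
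and the vector $v_p$ together determine $p$.

\begin{lemma}\label{congruence}
Let $G=\ell_1\cdots\ell_g$ be a product of non-zero binary linear forms over the ring of
integers of a number field, and suppose that no $e+1$ of them are proportional. For every
non-zero ideal $\fm$ of that ring and every $P\ge1$, the number of $v\in\cV(P)$ with
$G(v)\ne0$ and $\fm\mid G(v)$ is
\[
O_G\left(g^{\omega(\fm)}\bigl(P\nm{\fm}^{-1/e}+1\bigr)\right).
\]
\end{lemma}

\begin{proof}
Let $\Delta$ be the product of those determinants $\det(\ell_i,\ell_j)$, $i<j$, which are
non-zero. Let $\gamma$ be a product of non-zero coefficients, one from each $\ell_j$.

Let $v$ be one of the vectors to be counted. For each prime ideal $\fl\mid\fm$ choose
$j=j(\fl)$ for which $\ord_\fl\ell_j(v)$ is greatest. If $\ell_i$ is not proportional to
$\ell_j$ then, as $v$ is primitive, $\ord_\fl\ell_i(v)\le\ord_\fl\det(\ell_i,\ell_j)$. Therefore
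\[
\ord_\fl\fm\le e\ord_\fl\ell_j(v)+\ord_\fl\Delta .
\]
Let $b(\fl)$ be the least non-negative integer with
$\ord_\fl\fm\le e\,b(\fl)+\ord_\fl\Delta$. Then $v$ belongs to the lattice
\[
\Lambda=\{w\in\Z^2:\ \fl^{b(\fl)}\mid\ell_{j(\fl)}(w)\text{ for all }\fl\mid\fm\},
\]
and at most $g^{\omega(\fm)}$ lattices arise. Let $I$ be the index of $\Lambda$. Since
$I\Z^2\subseteq\Lambda$, each $\fl^{b(\fl)}$ divides $\gamma I$. Hence
$\fm\mid\Delta(\gamma I)^e$, and $I\gg\nm{\fm}^{1/e}$.

It remains to note that $\Lambda$ contains $O(P/I+1)$ elements of $\cV(P)$. For types I and II
this holds because $I$ divides $n-n'$ when $(n,1)$ and $(n',1)$ lie in $\Lambda$. For type III
it is the standard bound for primitive lattice points in a disc \cite[Lemma 1(vi)]{HB}.
\end{proof}

We apply this to the members of $\cF$, with $e=d-1$ for type I and $e=1$ for types II and III.
Put $\theta=1/e$. In all three cases
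\begin{equation}\label{gap}
\kappa\theta>1 .
\end{equation}
After increasing $c$ we have, for all non-zero ideals $\fm$ of $\cO$ and all $P\ge 1$,
\begin{equation}\label{divisible}
|\{p\in\cP:\ p\le P,\ \fm\mid f(p)\}|\le c^{1+\Omega(\fm)}\bigl(P\nm{\fm}^{-\theta}+1\bigr).
\end{equation}

\begin{lemma}\label{irregular}
There is a constant $\eta>0$ such that, for $P\ge2$ and $T\ge1$, the number of $p\in\cP$ with
$p\le P$ and
\[
\Omega(f(p))>T\qquad\text{or}\qquad\nm{f(p)}<p^\kappa e^{-T}
\]
is $O\bigl(P(\log P)^{c_2}e^{-\eta T}\bigr)$.
\end{lemma}

\begin{proof}
We may suppose that $T$ is large. Then the primes in question are large, and we may fix the form
$F$ in Lemma \ref{structure}(i). Let $G\in\Z[x,y]$ be the product of the distinct irreducible
factors over $\Q$ of the norm of $F$. Then $G(v_p)\ne0$, and $F$ divides a non-zero integer
multiple of $G^d$ in $\cO[x,y]$. Hence
\[
\Omega(f(p))\le d\nu\,\Omega_\Q(G(v_p))+O(1).
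\]
Choose an integer $A$, independent of $P$, with $|G(v)|\le P^A$ on $\cV(P)$. If
$\Omega(f(p))>T$ then $\Omega_\Q(G(v_p))\ge Aj$, where $j=\lfloor c_3T\rfloor$. The product $m$
of the $j$ smallest prime factors of $G(v_p)$, taken with multiplicity, is then at most $P$.
We apply Lemma \ref{congruence} with $e=1$ to a multiple of $G$ over its splitting field. The
number of such $p$ is
\[
\ll P\sum_{\substack{m\le P\\ \Omega_\Q(m)=j}}\frac{c_4^{\omega_\Q(m)}}{m}
\le P\left(\frac23\right)^{j}\prod_{q\le P}\Bigl(1+c_4\sum_{i\ge1}\Bigl(\frac{3}{2q}\Bigr)^i\Bigr)
\ll P\left(\frac23\right)^j(\log P)^{c_2}.
\]

Now suppose that $\nm{f(p)}<p^\kappa e^{-T}$. For types I and II this is impossible when $T$ is
large, since $\nm{f(p)}\gg p^d$. For type III, some conjugate $\ell$ of a linear factor of $F$
satisfies $|\ell(v_p)|\ll P^{1/2}e^{-T/d}$. Thus $v_p$ lies in one of $O(1)$ strips, which
contain $O(Pe^{-T/d}+P^{1/2})$ points of $\cV(P)$. Finally $\nm{f(p)}\ge1$ gives $e^T<P^\kappa$,
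so that $P^{1/2}<Pe^{-T/d}$.
\end{proof}

The next lemma states what we need from the determinant method. The implied constants in it
depend only on the degree and on $\ep$.

\begin{lemma}\label{determinant}
Let $B\ge1$ and $\ep>0$.
\begin{enumerate}
\item[(i)] An irreducible affine plane curve over $\overline\Q$ of degree at least $2$ contains
$O(B^{1/2+\ep})$ integer points with coordinates at most $B$ in modulus.
\item[(ii)] A non-singular surface in $\mathbb{P}^3$ over $\overline\Q$ of degree $d\ge3$
contains $O(1)$ lines. It contains $O(B^{4/3+16/(9d)+\ep})$ rational points of height at most
$B$ which lie on none of these lines.
\end{enumerate}
\end{lemma}

\begin{proof}
For a curve defined over $\Q$, part (i) follows from \cite[Theorem 4]{BP}. Otherwise the integer
points also lie on a different conjugate curve, and B\'ezout's theorem applies. Part (ii) is
contained in Theorems 10 and 12 of \cite{HB}.
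\end{proof}

\begin{lemma}\label{gcd}
There is a constant $\eta>0$ such that, for $P\ge 2$, there are $O(P^{1-\eta})$ pairs of distinct
primes $p,q\in\cP$ with $p,q\le P$ for which $f(p)$ and $f(q)$ have a common ideal divisor $\fe$
with $\nm{\fe}\ge P^{\kappa-\eta}$.
\end{lemma}

\begin{proof}
Take $\eta=1/(112\nu)$. We may suppose that $P$ is large, and then $p$ and $q$ are large. Put
$\lambda=f(p)/f(q)$. By (\ref{upper}), $\lambda\cO=\fa\fb^{-1}$ for integral ideals $\fa,\fb$ with
$\nm{\fa},\nm{\fb}\ll P^\eta$. This leaves $O(P^{2\nu\eta})$ possibilities for $\lambda\cO$. The
non-zero algebraic integers $f(p)$ and $f(q)$ have all their conjugates $O(P^\kappa)$, so every
conjugate $\lambda'$ of $\lambda$ satisfies $\log|\lambda'|=O(\log P)$. By Dirichlet's unit
theorem each ideal arises from $O((\log P)^\nu)$ such numbers. Hence $\lambda$ takes
$O(P^{3\nu\eta})$ values. Since $3\nu\eta+27/28\le1-\eta$, it suffices to show that, for
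$F_1,F_2\in\cF$ and uniformly in $\lambda$, the equation
\begin{equation}\label{collision}
F_1(v_p)=\lambda F_2(v_q)
\end{equation}
holds for $O(P^{27/28})$ of our pairs.

For types I and II we argue as in \cite{WX}. The point $(p,q)$ lies on the curve
$F_1(x,1)=\lambda F_2(y,1)$. By Lemma \ref{determinant}(i) the non-linear components contribute
$O(P^{1/2+\ep})$. A linear component is neither horizontal nor vertical. If it contains two integer
points then it has an equation $y=\alpha x+\beta$ with $\alpha,\beta$ rational and $\alpha\ne0$.
The map $x\mapsto\alpha x+\beta$ carries the roots of $F_1(x,1)$ onto those of $F_2(x,1)$. As
there are at least two roots, $(\alpha,\beta)$ lies in a finite set independent of $\lambda$. If
$\alpha<0$, the line therefore has $O(1)$ points with positive integer coordinates. If $\alpha>0$
then $\beta=0$. Indeed, for type I the map permutes a finite set with at least two elements, so it
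is the identity. For type II we compare the coefficients of $x^{d-1}$ in
$F_1(x,1)=\lambda F_2(\alpha x+\beta,1)$. The equation $q=\alpha p$ has at most one solution in
distinct primes, and so these two types are settled.

For type III, the primitive vector $(v_p,v_q)$ gives a point of height $O(P^{1/2})$ on the surface
\[
F_1(x_1,x_2)=\lambda F_2(x_3,x_4),
\]
and different pairs give different points. The surface is non-singular because $F_1$ and $F_2$
have non-zero discriminant. By Lemma \ref{determinant}(ii), $O(P^{26/27+\ep})$ of our points lie
off its $O(1)$ lines.

For the lines we adapt the analysis made in \cite{HB} and \cite{SX} in the case $F_1=\lambda F_2$.
Let $W\subset\C^4$ be the two-dimensional space corresponding to a line through one of our points.
The restrictions of $F_1(x_1,x_2)$ and $\lambda F_2(x_3,x_4)$ to $W$ are equal, and they are
non-zero since $f(p)\ne0$. Consider the two projections of $W$ to $\C^2$. If both had rank one,
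the common restriction would be the $d$-th power of a linear form, and both projections would
vanish on the kernel of that form. This is impossible. If exactly one had rank one, a form with
non-zero discriminant would be a $d$-th power, which is also impossible. Hence $W$ is the graph of
an invertible matrix $A$, and $F_1(v)=\lambda F_2(Av)$ identically.

We now take Hessians. Let $H_1,H_2$ be the quadratic forms of Lemma \ref{structure}(iii). Since
$d\ge3$ we find that $H_2(Av)=\mu H_1(v)$ for a constant $\mu$. Thus $q=\mu p$ for each of our
points on the line, and the line accounts for at most one pair.
\end{proof}

Lemmas \ref{irregular} and \ref{gcd} remain true when $\eta$ is decreased. From now on we fix
$\eta<1$ for which both hold.

\section{Primitive pairs and the proof of Theorem \ref{primitive}}

We may suppose that $X$ is large. Put
\[
L=\log X,\qquad K=L^{1/5},\qquad Y=\exp(L^{1/2}).
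\]
Any quantity of size $\exp(O(K^2\log L))$ is $Y^{o(1)}$. In an equation, $Y^{O(1)}$ stands for a
quantity between $Y^{-A}$ and $Y^A$ for some constant $A$. The \emph{squarefull part} of $n$ is
the product of the prime powers $p^j$ with $j\ge2$ which exactly divide $n$. It exceeds $T$ for
$O(XT^{-1/2})$ integers $n\le X$.

Call $p\in\cP$ \emph{regular} if
\begin{equation}\label{regular}
\Omega(f(p))\le 2K/\eta\qquad\text{and}\qquad\nm{f(p)}\ge p^\kappa e^{-2K/\eta}.
\end{equation}
Call an integer $a\in\cS$ with $a\le X$ \emph{ordinary} if
\begin{enumerate}
\item[(a)] its squarefull part is at most $e^{2K}$,
\item[(b)] it has at most $K$ distinct prime factors,
\item[(c)] every prime which exactly divides it is regular, and
\item[(d)] its greatest prime factor exceeds $\exp(L/(2K))$.
\end{enumerate}

\begin{lemma}\label{ordinary}
All but $O(Xe^{-K})$ elements of $\cS$ up to $X$ are ordinary. If $a$ is ordinary then
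$\Omega(f(a))=O(K^2)$. Each value of $f$ is taken by at most $Y^{o(1)}$ ordinary integers.
\end{lemma}

\begin{proof}
Condition (a) fails $O(Xe^{-K})$ times. So does (b), because
$\sum_{n\le X}3^{\omega_\Q(n)}\ll XL^2$. By Lemma \ref{irregular} and dyadic summation, the
reciprocals of the primes in $\cP$ up to $X$ which are not regular have sum
$O(L^{c_2+1}e^{-2K})$, and this deals with (c). For (d) we use the bound
$O(X\exp(-L/(2\log y)))$ for the number of $y$-smooth integers up to $X$; see
\cite[Chapter III.5]{Te}.

Write an ordinary integer as $a=a_0p_1\cdots p_j$, where $a_0$ is its squarefull part and $j\le K$.
By (\ref{upper}) we have $\Omega(f(a_0))=O(K)$, and so $\Omega(f(a))=O(K^2)$ by (\ref{regular}).

Suppose that $f(a)$ is given. There are $e^{O(K)}$ choices for $a_0$ and $j$, and $K^{O(K^2)}$
choices for the ideals $\fm_i=f(p_i)\cO$. By (\ref{regular}) we have
$p_i\le e^{O(K)}\nm{\fm_i}^{1/\kappa}$. Since $1/\kappa<\theta$, it follows from
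(\ref{divisible}) that each $\fm_i$ leaves $e^{O(K)}$ choices for $p_i$. The total is
$\exp(O(K^2\log L))$.
\end{proof}

Let $\cA$ be the set of $b\le X$ which belong to a primitive pair $(a,b)$ with $a$ ordinary and
whose squarefull part $b_0$ is at most $Y$. We shall show that
\begin{equation}\label{goal}
|\cA|\le XY^{-1+o(1)} .
\end{equation}
Only $O(XY^{-1/2})$ integers $b\le X$ have $b_0>Y$, and $b$ determines $f(a)$. So (\ref{goal}) and
Lemma \ref{ordinary} bound the number of $a$ in Theorem \ref{primitive} by
\[
O(Xe^{-K})+XY^{-1/2+o(1)}=O(Xe^{-K}),
\]
which is the assertion of the theorem.

Let $b\in\cA$, let $a$ be as in the definition of $\cA$, and let $p$ be the greatest prime factor
of $a$. By (d) we have $p>Y$. By (a), $p$ exactly divides $a$, and so $p$ is regular. Now $p$ does
not exactly divide $b$, as the pair is primitive, and $p^2\nmid b$, as $b_0\le Y$. Hence $p\nmid b$.
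Since $f(p)$ divides $f(b)$, there is a factorization
\begin{equation}\label{factor}
f(p)\cO=\fe_0\fe_1\cdots\fe_r,\qquad \fe_0\mid f(b_0),\qquad
\fe_i\mid f(q_i),\quad \fe_i\ne\cO\quad(1\le i\le r),
\end{equation}
where $q_1,\dots,q_r$ are distinct primes which exactly divide $b$. By (\ref{regular}), $r=O(K)$.

Let $P,Q_1,\dots,Q_r$ be the powers of $2$ with $P/2<p\le P$ and $Q_i/2<q_i\le Q_i$. We order the
indices so that
\begin{equation}\label{order}
\nm{\fe_i}^\theta>Q_i\quad(1\le i\le s),\qquad \nm{\fe_i}^\theta\le Q_i\quad(s<i\le r),
\end{equation}
and so that, if $s\ge1$, the largest of $Q_1,\dots,Q_s$ is $Q_1$. There are $L^{O(K)}=Y^{o(1)}$
possibilities for $(r,s,P,Q_1,\dots,Q_r)$. We may therefore fix these numbers. Put
\[
\fe=\fe_1\cdots\fe_s,\qquad \fe'=\fe_{s+1}\cdots\fe_r,\qquad R=Q_1\cdots Q_s .
\]
By (\ref{upper}) and (\ref{regular}),
\begin{equation}\label{product}
\nm{\fe}\,\nm{\fe'}=P^\kappa Y^{O(1)} .
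\end{equation}
Note also that $\log P\gg L^{4/5}$, so that $Y=P^{o(1)}$. There are three cases.

\medskip
\noindent\emph{Case 1: $R\nm{\fe'}^\theta\ge PY$.}
There are at most $P$ choices for $p$, and then $(r+1)^{O(K)}=Y^{o(1)}$ choices for the ideals in
(\ref{factor}). Once these are chosen, (\ref{divisible}) shows that the sum of $1/q_i$ over the
possible $q_i$ is at most
\[
4c^{1+\Omega(\fe_i)}\max\bigl(\nm{\fe_i}^{-\theta},\,Q_i^{-1}\bigr).
\]
By (\ref{order}) the product of these bounds is at most
$e^{O(K)}R^{-1}\nm{\fe'}^{-\theta}\le e^{O(K)}/(PY)$. Since $q_1\cdots q_r$ divides $b$, this
case accounts for at most $XY^{-1+o(1)}$ integers $b$.

\medskip
In the remaining cases $R\nm{\fe'}^\theta<PY$. By (\ref{product}),
\[
\nm{\fe'}^{\kappa\theta-1}\prod_{i=1}^s\frac{Q_i^\kappa}{\nm{\fe_i}}
=\frac{(R\nm{\fe'}^\theta)^\kappa}{\nm{\fe}\,\nm{\fe'}}\le Y^{O(1)} .
\]
The first factor on the left is at least $1$ by (\ref{gap}). Each of the other $s=O(K)$ factors is
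at least $1/c$ by (\ref{upper}). Hence every subproduct of the left side equals $Y^{O(1)}$. In
particular $\nm{\fe'}=Y^{O(1)}$, by (\ref{gap}) again, and $\nm{\fe}=R^\kappa Y^{O(1)}$. It now
follows from (\ref{product}) that $R=PY^{O(1)}$. Thus $s\ge1$, and we have
\begin{equation}\label{rigid}
\nm{\fe_1}=Q_1^\kappa Y^{O(1)},\qquad \nm{\fe_2\cdots\fe_s}=(P/Q_1)^\kappa Y^{O(1)} .
\end{equation}
Since $R^{1/s}\le Q_1\le R$ and $s=O(K)$, we also have
\begin{equation}\label{Qsize}
\log Q_1\gg L^{3/5},\qquad Q_1\le P^{1+o(1)} .
\end{equation}
Put $\delta=\eta/(2\kappa+2)$.

\medskip
\noindent\emph{Case 2: $R\nm{\fe'}^\theta<PY$ and $Q_1\ge P^{1-\delta}$.}
Put $P'=\max(P,Q_1)=P^{1+o(1)}$. The primes $p$ and $q_1$ are at most $P'$, and they are distinct
because $p\nmid b$. The ideal $\fe_1$ divides both $f(p)$ and $f(q_1)$, and by (\ref{rigid})
\[
\nm{\fe_1}\ge P^{\kappa-\kappa\delta-o(1)}\ge (P')^{\kappa-\eta}.
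\]
By Lemma \ref{gcd} there are at most $P^{1-\eta+o(1)}$ possibilities for $q_1$. Each of them
divides at most $2X/Q_1$ integers up to $X$. So this case accounts for at most
$XP^{\delta-\eta+o(1)}\le X/Y$ integers $b$.

\medskip
\noindent\emph{Case 3: $R\nm{\fe'}^\theta<PY$ and $Q_1<P^{1-\delta}$.}
Put $t=q_2\cdots q_s$ and $\fw=\fe_2\cdots\fe_s$. We fix $t$ and count the possibilities for $q_1$.
The number $f(t)$ divides $f(b)=f(a)$, so $\Omega(f(t))=O(K^2)$ by Lemma \ref{ordinary}. Since
$\fw\mid f(t)$, there are at most $Y^{o(1)}$ choices for $\fw$. Next, $\fw\mid f(p)$, so by
(\ref{divisible}) and (\ref{rigid}) the number of choices for $p$ is at most
\[
Y^{O(1)}\left(P(Q_1/P)^{\kappa\theta}+1\right)
\le Y^{O(1)}\left(Q_1P^{-\delta(\kappa\theta-1)}+1\right).
\]
Given $p$, there are at most $e^{O(K)}$ choices for the divisor $\fe_1$ of $f(p)$. Given $\fe_1$,
there are at most $e^{O(K)}$ choices for $q_1$, by (\ref{divisible}) and (\ref{order}). Finally $b$
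is a multiple of $tq_1$. So this case accounts for at most
\[
\sum_{t\le X}\frac{X}{t}\,Y^{O(1)}\left(P^{-\delta(\kappa\theta-1)}+Q_1^{-1}\right)
\]
integers $b$. By (\ref{gap}) and (\ref{Qsize}), and since $\log Y=L^{1/2}$, this is at most $X/Y$.

\medskip
This establishes (\ref{goal}), and with it Theorem \ref{primitive}. \qed

\section{Proof of Theorems \ref{range} and \ref{coefficients}}

Put $\alpha=0$ for types I and II and $\alpha=1/2$ for type III, and write
$\rho(x)=x/(\log 2x)^\alpha$. Let $S(x)$ be the number of elements of $\cS$ up to $x$, and let
$S_y(x)$ be the number of these which are $y$-rough. For every fixed large $y$ there is a constant
$\gamma_y>0$ such that
\begin{equation}\label{rough}
S_y(x)\sim\gamma_y\,\rho(x).
\end{equation}
For types I and II this is clear from Lemma \ref{structure}(v). For type III that lemma shows that
$S_y(x)$ counts the $y$-rough integers in which every inert prime occurs to an even power. Then
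(\ref{rough}) is the classical estimate of Landau's type; it follows from Wirsing's mean value
theorem \cite{Wi} and Mertens' theorem for arithmetic progressions.

For $1\le a\le x$ we have
\begin{equation}\label{dominate}
\rho(x/a)\ll\rho(x)\frac{\log 2a}{a}.
\end{equation}
Call a set $\cA$ of positive integers \emph{sparse} if $\sum_{a\in\cA}(\log 2a)/a$ converges. For a
sparse set, (\ref{rough}), (\ref{dominate}) and dominated convergence give
\begin{equation}\label{convolve}
\sum_{a\in\cA}S_y(x/a)=\Bigl(\gamma_y\sum_{a\in\cA}\frac1a+o(1)\Bigr)\rho(x).
\end{equation}
The set of $y$-smooth integers is sparse, and therefore $S(x)\ll\rho(x)$. Recall that a divisor $a$
of $n$ is \emph{unitary} if it is coprime to $n/a$.

\begin{lemma}\label{avoid}
Let $\cA$ be a sparse set of integers greater than $1$. For large $x$, there are $\gg\rho(x)$
elements of $\cS$ up to $x$ with no unitary divisor in $\cA$.
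\end{lemma}

\begin{proof}
Fix $y$ so large that (\ref{rough}) holds and $\sum_{a\in\cA,\,a>y}1/a<1/2$. If a $y$-rough
$n\in\cS$ has a unitary divisor $a\in\cA$, then $a>y$ and $n/a$ is a $y$-rough element of $\cS$. By
(\ref{convolve}) this happens for at most $(\gamma_y/2+o(1))\rho(x)$ integers $n\le x$. The lemma
now follows from (\ref{rough}).
\end{proof}

Let $\cB$ be the set of $a$ for which there is a primitive pair $(a,b)$ with $b<a$. By Theorem
\ref{primitive} and partial summation, $\cB$ is sparse and
\begin{equation}\label{tail}
\sum_{a\in\cB,\ a>y}\frac{\log 2a}{a}\ll\exp\left(-\tfrac12(\log y)^{1/5}\right).
\end{equation}
Call $n\in\cS$ \emph{minimal} if there is no $m<n$ with $f(m)=f(n)$. Every non-zero value of $f$ is
taken at exactly one minimal integer. Let $\cM_y$ be the set of $y$-smooth $s\in\cS$ for which there
is no $y$-smooth $s'<s$ with $f(s')=f(s)$.

\begin{lemma}\label{minimal}
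Let $n\in\cS$, and write $n=st$ with $s$ $y$-smooth and $t$ $y$-rough. If $n$ is minimal then
$s\in\cM_y$. If $n$ is not minimal then it has a unitary divisor $a\in\cB$, and if in addition
$s\in\cM_y$ then it has such a divisor with $a>y$.
\end{lemma}

\begin{proof}
The first claim holds because $f(s')=f(s)$ implies $f(s't)=f(st)$ for $y$-smooth $s'$. Suppose that
$f(m)=f(n)$ with $m<n$. Let $g$ be the product of the prime powers which exactly divide both $m$ and
$n$. Put $a=n/g$ and $b=m/g$. Then $g$ is coprime to $ab$ and $f(g)\ne0$. So $(a,b)$ is a primitive
pair with $b<a$, and $a\in\cB$. If $a\le y$ then $a$ and $b$ are both $y$-smooth, so $m=s't$ with
$s'$ $y$-smooth. Then $s'<s$ and $f(s')=f(s)$, whence $s\notin\cM_y$.
\end{proof}

We first prove Theorem \ref{coefficients}. The number of minimal integers up to $x$ is $D_f(x)$. By
Lemma \ref{minimal}, (\ref{dominate}) and (\ref{tail}),
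\[
0\le\sum_{s\in\cM_y}S_y(x/s)-D_f(x)\le\sum_{a\in\cB,\ a>y}S(x/a)
\ll\rho(x)\exp\left(-\tfrac12(\log y)^{1/5}\right),
\]
with an implied constant independent of $y$. For fixed large $y$, the sum over $\cM_y$ divided by
$\rho(x)$ tends to a limit, by (\ref{convolve}). Letting $y$ tend to infinity, we see that the upper
and lower limits of $D_f(x)/\rho(x)$ are equal. By Lemma \ref{minimal}, an element of $\cS$ with no
unitary divisor in $\cB$ is minimal. So the limit is positive by Lemma \ref{avoid}, and Theorem
\ref{coefficients} is proved.

\medskip
We turn to Theorem \ref{range}. Let $f$ be of type I, let $Z$ be large, and put
\[
x=Z^{1/d},\qquad u=(\log x)^{1/6},\qquad w(n)=f(n)^{1/d}.
\]
Let $y$ be any number with $u^5\le\log y\le 2u^5$. By (\ref{size}),
\begin{equation}\label{wsize}
w(n)=n\exp\Bigl(O\Bigl(\sum_{p\mid n}\frac1p\Bigr)\Bigr).
\end{equation}
This has three consequences. First, $w(n)=n(\log\log n)^{O(1)}$ for large $n$, so $w(n)\le x$ implies
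$n\le x\log x$. Secondly, $w(s)=s(\log x)^{O(1)}$ for $y$-smooth $s$. Thirdly,
$w(t)=t(1+O(y^{-1/2}))$ for $y$-rough $t\le x^2$.

Now $V_f(Z)$ is the number of minimal $n$ with $w(n)\le x$. By Lemma \ref{minimal} and (\ref{tail}),
\begin{equation}\label{Vsum}
V_f(Z)=\sum_{s\in\cM_y}|\{t:\ t\text{ is $y$-rough},\ w(t)\le x/w(s)\}|+O\bigl(xe^{-u/3}\bigr).
\end{equation}
Rankin's method gives
\begin{equation}\label{rankin}
\sum_{\substack{s>\sqrt x\\ s\ y\text{-smooth}}}\frac1s
\le x^{-1/(2\log y)}\prod_{p\le y}\left(1-p^{-1+1/\log y}\right)^{-1}
\ll e^{-u/4}(\log x)^{O(1)} .
\end{equation}
Since $st\le x\log x$ in (\ref{Vsum}), the terms with $s>\sqrt x$ contribute $O(xe^{-u/5})$.

For the other terms we use the fundamental lemma of the sieve, in the following form; see
\cite[Chapters III.5 and III.6]{Te}. For $z\ge y\ge 2$ the number of $y$-rough integers up to $z$ is
\[
z\,\Pi(y)+O\left(z\exp\Bigl(-\frac{\log z}{2\log y}\Bigr)\right),
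\qquad\text{where}\quad\Pi(y)=\prod_{p\le y}\Bigl(1-\frac1p\Bigr).
\]
If $s\le\sqrt x$ then $x^{1/3}\le x/w(s)\le x^{3/2}$. So the term of (\ref{Vsum}) corresponding to
$s$ equals
\[
\frac{x}{w(s)}\left(\Pi(y)+O(e^{-u/12})\right).
\]
The sum of $1/w(s)$ over all $y$-smooth $s$ is at most $(\log x)^{O(1)}$. We sum over $s$, and use
(\ref{rankin}) to restore the terms with $s>\sqrt x$. This gives
\begin{equation}\label{Vy}
V_f(Z)=C(y)x+O\bigl(xe^{-u/13}\bigr),
\qquad\text{where}\quad C(y)=\Pi(y)\sum_{s\in\cM_y}\frac1{w(s)} .
\end{equation}
Observe that $C(y)$ is the expression whose limit is taken in (\ref{constant}).

Given a large $y$, choose $x$ with $u^5=\log y$. Applying (\ref{Vy}) with $y$ and with $y'$, we find that
\[
C(y')-C(y)\ll\exp\left(-\tfrac1{13}(\log y)^{1/5}\right)\qquad(y\le y'\le y^2).
\]
On summing this along $y,y^2,y^4,\dots$ we see that $C(y)$ tends to a limit $C_f$, and that
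$C(y)-C_f$ obeys the same bound. Hence (\ref{Vy}) holds with $C_f$ in place of $C(y)$, and
(\ref{rangeformula}) follows.

It remains to show that $C_f>0$. The mean of $\sum_{p\mid n}1/p$ over $n\le N$ is bounded. Hence,
by (\ref{wsize}), every set of positive lower density has a subset of positive lower density on which
$w(n)\ll n$. We apply this to the set of minimal integers, which has positive density by Theorem
\ref{coefficients}. We obtain $V_f(Z)\gg Z^{1/d}$, and Theorem \ref{range} is proved. \qed

\section{Proof of Corollary \ref{examples}}

We have $\sigma_k(p)=p^k+1$ and $J_k(p)=p^k-1$, and the polynomials $x^k\pm1$ have $k\ge2$ distinct
roots. For both functions $f(p^j)/p^{jk}$ lies between $1-p^{-k}$ and $(1-p^{-k})^{-1}$. So they are
of type I, and Theorem \ref{range} applies.

Let $\cB'$ be the set of all $a>1$ which belong to a primitive pair $(a,b)$. By (\ref{wsize}) we have
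$b\le a\log a$ when $a$ is large. Theorem \ref{primitive}, with $X\log X$ in place of $X$, therefore
shows that $\cB'$ is sparse. Suppose that $f(m)=f(n)$ with $m\ne n$. As in the proof of Lemma
\ref{minimal} we obtain a primitive pair $(a,b)$ with $a\ne b$ and with $a$ a unitary divisor of $n$.
Here $a>1$, because $f(b)=1$ only for $b=1$. So if $n$ has no unitary divisor in $\cB'$, the value
$f(n)$ is attained exactly once. By Lemma \ref{avoid} these $n$ have positive lower density. As at the
end of the last section, $\gg Z^{1/k}$ of them satisfy $f(n)\le Z$. This proves (i).

For (ii), the series $t\prod_{m\ge1}(1-t^{3m})^8$, with $t=e^{2\pi iz}$, is the newform of weight $4$
and level $9$ with complex multiplication by $\Q(\sqrt{-3})$; see \cite{Se2}. Its coefficient of index
$3n+1$ is the coefficient of $t^n$ in $\prod_{m\ge1}(1-t^m)^8$, and its other coefficients vanish. The
claim now follows from Theorem \ref{coefficients}. \qed

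\end{document}
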